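# A near-optimal random coordinate descent algorithm for composite problems with any number of linear coupled constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the sum of a smooth convex function and a block separable convex function over $N$ blocks of variables tied by $m$ linear constraints. Random coordinate descent on tuples of blocks needs $\mathcal O(N^{m+1}/\epsilon)$ iterations for this problem. We give a randomized method that keeps all iterates feasible and reaches accuracy $\epsilon$ with $\tilde{\mathcal O}(N\sqrt{LR^2/\epsilon})$ block gradient evaluations. Here $R$ is the initial distance to a solution and $L$ is the Lipschitz constant of the gradient on sets of $m+1$ blocks. The bound involves neither the constraint matrix nor a Lagrange multiplier, and $m$ enters only through $L$. Up to logarithmic factors it matches the lower bound for problems with no coupling at all. Each iteration solves a subproblem on $\mathrm{poly}(m,\log N)$ blocks. We also prove linear convergence for strongly convex functions and bounds in probability.

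## 1 Introduction

This paper is about the convex problem

$$F^*=\min_{x\in\mathbb R^n}\ F(x):=f(x)+\sum_{i=1}^N h_i(x_i)\qquad\text{s.t.}\quad Ax=b. \tag{1}$$

The function $f$ is smooth and is accessed through its block gradients $\nabla_i f$. The $h_i$ are simple closed convex functions, and $A$ has $m$ rows. Support vector machines with a bias term, the constrained lasso, portfolio selection and resource allocation have this form. We have in mind problems where $N$ is too large to spend a full gradient on one step.

Without the constraint, accelerated random coordinate descent needs $\mathcal O(N/\sqrt\epsilon)$ block gradients [7, 20]. With it, a feasible step must in general move $m+1$ blocks together. Necoara and Patrascu [18] draw these blocks uniformly and prove a bound of $\mathcal O(N^{m+1}/\epsilon)$ iterations. Later work removed the exponent or obtained acceleration, but only by restricting $h$ or $A$, giving up feasibility, or using the Lipschitz constant of the full gradient (Section 2.1). This leaves the question whether coupled constraints really make (1) harder for a feasible coordinate method.

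We show that, up to logarithmic factors, they do not, provided smoothness is measured on the sets of $m+1$ blocks that such a method has to move. Our main result, Theorem 2, gives the bound

$$\tilde{\mathcal O}\big(N\sqrt{LR^2/\epsilon}\big)$$

for every $m$ and every $A$, with no constraint qualification. The notation $\tilde{\mathcal O}$ hides only logarithmic factors.

The difficulty is that progress may depend on a few particular blocks, which fresh samples rarely contain. We use three devices.

1. We store block gradients in random pools of $\mathcal O(\log N)$ different sizes, refreshing small pools often and large pools rarely. For every value of the multiplier, some pool contains enough useful blocks.
2. We pull each iterate towards the points where the stored gradients were computed. The decrease gained from this pull pays for the error in those gradients.
3. We select small working sets from the pools by reweighting, which needs no new gradients.

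Section 1.1 gives the assumptions, and Section 2 gives the algorithm and reviews earlier work. Section 3 proves the convergence results. Section 4 extends them to inequality constraints and to a nonseparable term. Section 5 treats the arithmetic cost and the lower bound.

### 1.1 Preliminaries

We write $x=\sum_iU_ix_i$, where $I_n=[U_1\ \dots\ U_N]$, and $A_i=AU_i$. The norm $\|\cdot\|$ is Euclidean, and

$$D(y,x)=f(y)-f(x)-\langle\nabla f(x),y-x\rangle .$$

A point is *feasible* if $Ax=b$ and $F(x)<\infty$. Throughout, $N\ge2$ and $m\ge1$.

**Assumption 1.**

(i) The function $f$ is convex and differentiable on $\mathbb R^n$, and $D(x+s,x)\le\frac L2\|s\|^2$ whenever $s$ has at most $m+1$ nonzero blocks.

(ii) Each $h_i$ is proper, closed and convex.

(iii) Problem (1) has a solution $x^*$, and a feasible point $x^0$ is given.

Part (i) is the inequality on which the method of [18] rests. Suppose that $\nabla_if$ is $L_i$-Lipschitz in $x_i$ and that $\nabla f$ is $L_f$-Lipschitz. Then, by [18, Lemma 1 and Section 4], one may take

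$$L\le\min\{(m+1)\max_iL_i,\ L_f\}. \tag{2}$$

We fix the parameters

$$\Lambda=6\lceil\log_2 2N\rceil,\qquad K=2(m+1)\Lambda,\qquad \bar L=2\Lambda L,\qquad \kappa=6\bar L .$$

For nonnegative numbers $a_i$, let $\operatorname{top}_{i\in S}a_i$ be the sum of the $K$ largest among those with $i\in S$, or of all of them if $|S|<K$. Put $\|v\|_{(K)}^*=(\operatorname{top}_i\|v_i\|^2)^{1/2}$. Its dual $\|\cdot\|_{(K)}$ is the block $K$-support norm [3]. The unit ball of $\|\cdot\|_{(K)}$ is the convex hull of the vectors with $\|s\|\le1$ and at most $K$ nonzero blocks.

**Lemma 1.** *Under Assumption 1:*

(a) $D(x+s,x)\le\frac{\bar L}2\|s\|_{(K)}^2$ *for all $x,s$;*

(b) $(\|\nabla f(y)-\nabla f(x)\|^*_{(K)})^2\le2\bar L\,D(y,x)$ *for all $x,y$;*

(c) $\|\sum_i\theta_iU_iu_i\|_{(K)}^2\le\sum_i\theta_i\|u_i\|^2$ *if $0\le\theta_i\le1$ and $\sum_i\theta_i\le K$.*

*Proof.* If $s$ has at most $K$ nonzero blocks, split it into $2\Lambda$ disjointly supported pieces $s^j$ with at most $m+1$ blocks each. Since $s$ is the average of the vectors $2\Lambda s^j$, convexity gives $D(x+s,x)\le\frac{\bar L}2\|s\|^2$. A second use of convexity gives (a).

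By (a),

$$0\le D(y+s,x)\le D(y,x)+\langle\nabla f(y)-\nabla f(x),s\rangle+\tfrac{\bar L}2\|s\|_{(K)}^2 .$$

Minimizing over $s$ gives (b). Part (c) follows from the Cauchy–Schwarz inequality and $\sum_i\theta_i\|v_i\|^2\le\operatorname{top}_i\|v_i\|^2$. ∎

## 2 Random coordinate descent algorithm

The basic routine, called an *epoch*, is applied to

$$\min\ G(z):=f(z)+\sum_ig_i(z_i)\qquad\text{s.t.}\quad Az=b, \tag{3}$$

where each $g_i$ is closed and $\kappa$-strongly convex. It receives a feasible $z^0$ and a tolerance $\eta>0$.

Let $H\ge0$ be the least integer with $K2^H\ge N$, and let $T=2^H$. Then $T\le N$ and $H+1\le\Lambda/6$. For each *level* $\ell=0,\dots,H$, cut $\{0,\dots,T-1\}$ into consecutive *windows* of length $2^\ell$. We denote by $t_\ell$ the first element of the level $\ell$ window containing $t$. Set

$$p_\ell=2^{\ell-H},\qquad\omega_\ell=2^{-\ell}/\Lambda,\qquad\nu=9K^2\Lambda^2,\qquad w=2(m+1)K\nu .$$

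Each window has a *pool* of blocks. At iteration $t$, the pool of the current level $\ell$ window is denoted by $P_\ell$. Define

$$\varphi_i(u)=g_i(z^0_i+u)-g_i(z_i^0),\qquad \pi_{\ell i}(u)=-\langle\nabla_if(z^{t_\ell}),u\rangle-\varphi_i(u)-2\bar L\|u\|^2 .$$

Note that $\varphi_i$ always refers to $z^0$. Given working sets $W_\ell\subseteq P_\ell$, the subproblem is

$$\begin{aligned}V_t=\max_{\theta,u}\ &\sum_\ell\omega_\ell\sum_{i\in W_\ell}\theta_{\ell i}\,\pi_{\ell i}(u_{\ell i})\\ \text{s.t.}\ &\sum_\ell\omega_\ell\sum_{i\in W_\ell}\theta_{\ell i}A_iu_{\ell i}=0,\qquad 0\le\theta_{\ell i}\le1,\qquad\sum_{i\in W_\ell}\theta_{\ell i}\le K .\end{aligned}\tag{4}$$

We take $u_{\ell i}=0$ when $\theta_{\ell i}=0$. In the variables $(\theta,\theta u)$, the objective is concave and upper semicontinuous with compact superlevel sets, and the constraints are linear. Hence the maximum is attained and there is no duality gap [23, Theorem 30.4]:

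$$0\le V_t=\inf_{\lambda\in\mathbb R^m}J(\lambda),\qquad J(\lambda)=\sum_\ell\omega_\ell\operatorname*{top}_{i\in W_\ell}\psi_{\ell i}(\lambda),$$

where $\psi_{\ell i}(\lambda)=\max_u\{\pi_{\ell i}(u)-\langle\lambda,A_iu\rangle\}$ is finite, convex and nonnegative.

The *price* $\lambda^t$ is the point of least norm in $\{\lambda:J(\lambda)\le V_t+\eta'\}$, where $\eta'=\eta/(8\Lambda^2T)$. A block $i\in P_\ell\setminus W_\ell$ is a *violator* if $\psi_{\ell i}(\lambda^t)$ exceeds the $K$th largest of the values $\psi_{\ell j}(\lambda^t)$, $j\in W_\ell$. This threshold is taken to be $0$ if $|W_\ell|<K$.

> **Algorithm 1 (epoch).**
>
> *Initialization.* For each window of each level $\ell$, draw a pool containing each block independently with probability $p_\ell$. Give every member of every pool weight 1. If some block lies in more than $\Lambda$ pools, or some level $\ell$ pool has more than $3K2^\ell$ members, return $z^0$.
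>
> For $t=0,\dots,T-1$:
>
> 1. For each $\ell$ with $t_\ell=t$, evaluate and store $\nabla_if(z^t)$ for $i\in P_\ell$.
> 2. If $2^\ell\le\nu$, set $W_\ell=P_\ell$. Otherwise let $W_\ell$ consist of $w$ independent draws from $P_\ell$, with probabilities proportional to the weights.
> 3. Solve (4) and compute $\lambda^t$. With $s^t_\ell=\sum_{i\in W_\ell}\theta_{\ell i}U_iu_{\ell i}$ and $s^t=\sum_\ell\omega_\ell s^t_\ell$, set
> $$z^{t+1}=z^t+\sum_\ell\omega_\ell(z^{t_\ell}-z^t)+s^t. \tag{5}$$
> 4. For each $\ell$ with $2^\ell>\nu$, with probability $\nu2^{-\ell}$, scan $P_\ell$ and double the weight of every violator.
>
> Return $z^T$.

The epochs are placed inside an accelerated proximal point scheme.

> **Algorithm 2.** Given $x^0$, integers $M$ and $I$, and $\eta>0$, put $v^0=x^0$. For $k=1,\dots,M$:
>
> 1. Set $\gamma_k=2/(k+1)$ and $y^k=(1-\gamma_k)x^{k-1}+\gamma_kv^{k-1}$.
> 2. Obtain $x^k$ by $I$ successive epochs, started at $x^{k-1}$, with $g_i=h_i+\frac\kappa2\|\cdot-y_i^k\|^2$.
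> 3. Set $v^k=x^{k-1}+(x^k-x^{k-1})/\gamma_k$.

**Remark 1.** An epoch evaluates at most $N\Lambda$ block gradients. Every working set has at most $w=\mathcal O(m^4\log^5N)$ blocks. As in [18], we assume that the small subproblems are solved exactly.

### 2.1 Previous work

The method of [18] draws $m+1$ blocks uniformly and minimizes a quadratic model over them. Its exponent is not an artifact of the analysis. Split $N$ scalar variables into $m+1$ equal groups, restrict them to $[0,1]$, and require equal group sums. Let $f$ be linear, with coefficient $-1$ on one hidden variable per group and $m+1$ on all others. From $x=0$, every feasible descent direction with $m+1$ nonzeros is supported on the hidden variables. Tuples chosen without looking at $f$ therefore need on the order of $(N/(m+1))^{m+1}$ trials.

Greedy rules avoid the exponent but read the whole gradient at each step [16, 21, 24]. Reddi et al. [22] avoid it for $h=0$ with full row rank blocks $A_i$, and for a sum constraint, where their composite bound is $\mathcal O(N^2/\epsilon)$. They leave acceleration as an open question. For $h=0$, random methods are analyzed in [17] and accelerated in [19], with rates that depend on how the sampling interacts with the constraints.

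Primal-dual coordinate methods [1, 6] cover (1), but their iterates are infeasible, and the rate in [1] is of order $1/k$. Variance reduced coordinate descent [12] allows any nonseparable term. It applies the full proximal map at every step, and in general its accelerated rate is governed by $L_f$.

For full-gradient methods, Xu [26] uses cutting planes on the dual to handle $m$ constraints at the cost of a factor $m$. Fomin and Gasnikov [8] reduce this factor to about $\sqrt m$ for saddle problems with an $m$-dimensional block. These dual approaches do not maintain feasibility.

Several of our tools are borrowed. The reweighting is Clarkson's [4], and its analysis follows the sampling lemma of [9]. Lemma 3 is an $\epsilon$-net argument [13]. Subsampling at geometric rates is used as in [14], and the count of heavy rows in Lemma 4 is in the spirit of [5]. Nested reference points appear in [27], and the pull towards a reference point resembles the negative momentum of [2]. Algorithm 2 is the scheme of [10, 15].

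## 3 Convergence results

### 3.1 Convergence in expectation

We first analyze one epoch. Let $z^*$ solve (3), and put

$$\Delta=G(z^0)-G(z^*),\qquad D_{\ell t}=D(z^{t_\ell},z^t),\qquad D_t=\sum_\ell\omega_\ell D_{\ell t}.$$

The first lemma shows that the errors of the stored gradients are paid for.

**Lemma 2.** *If the initial test is passed, then every $z^t$ is feasible and*

$$G(z^0)-G(z^T)\ge\frac12\sum_{t<T}\Big(V_t+\frac{D_t}2\Big).$$

*Proof.* Define $r^0=0$ and

$$r^{t+1}=r^t+\sum_\ell\omega_\ell(r^{t_\ell}-r^t)+\sum_{\ell,i}\omega_\ell\theta_{\ell i}\varphi_i(u_{\ell i}).$$

We have $\sum_\ell\omega_\ell\le2/\Lambda\le1/6$. By induction, $(z^t-z^0,r^t)$ is therefore a combination of the earlier terms $\omega_\ell\theta_{\ell i}(U_iu_{\ell i},\varphi_i(u_{\ell i}))$ with coefficients in $[0,1]$.

A pool containing block $i$ contributes total weight at most $2^\ell\omega_\ell=1/\Lambda$ to that block, and there are at most $\Lambda$ such pools. Since $\varphi_i(0)=0$, Jensen's inequality gives $\sum_i\varphi_i(z^t_i-z^0_i)\le r^t$. Also $As^t=0$ for all $t$. Hence $z^t$ is feasible. With $\Gamma^t=f(z^t)+r^t$ and $\delta_t=\Gamma^t-\Gamma^{t+1}$, we also get

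$$G(z^0)-G(z^T)\ge\sum_t\delta_t .$$

Let $\Omega$ be the $T\times T$ matrix with entries $\Omega_{tj}=\sum_\ell\omega_\ell\mathbf 1[t_\ell\le j<t]$. Its row and column sums are at most $(H+1)/\Lambda\le1/6$. Put

$$\xi^t=z^{t+1}-z^t,\qquad C_t=\tfrac{\bar L}2\|\xi^t\|^2_{(K)},\qquad Q_t=\sum_{\ell,i}\omega_\ell\theta_{\ell i}\|u_{\ell i}\|^2 .$$

Lemma 1(a) and (5) give

$$-\delta_t\le(\Omega\delta)_t-D_t+\langle\nabla f(z^t),s^t\rangle+\sum_{\ell,i}\omega_\ell\theta_{\ell i}\varphi_i(u_{\ell i})+C_t .$$

By Lemma 1(b) and (c),

$$\langle\nabla f(z^t)-\nabla f(z^{t_\ell}),s^t_\ell\rangle\le\tfrac12D_{\ell t}+\bar L\sum_i\theta_{\ell i}\|u_{\ell i}\|^2 .$$

Using the definition of $V_t$, we obtain

$$y_t:=\delta_t+(\Omega\delta)_t\ \ge\ V_t+\tfrac12D_t+\bar LQ_t-C_t. \tag{6}$$

Let $\Pi=\sum_t(V_t+\frac12D_t+\bar LQ_t)$, a sum of nonnegative terms. Equation (5) reads $\xi^t=s^t-\sum_j\Omega_{tj}\xi^j$, and the spectral norm of $\Omega$ is at most $1/6$. Moreover, $\|s^t\|^2_{(K)}\le(\sum_\ell\omega_\ell)Q_t\le Q_t/6$. Hence

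$$\sum_tC_t\le\frac{\bar L}2\Big(\frac65\Big)^2\sum_t\|s^t\|_{(K)}^2\le\frac\Pi8 .$$

Now (6) gives $\sum_ty_t\ge7\Pi/8$ and $\|y\|_1\le\sum_ty_t+\Pi/4$. The column sums of $\Omega$ give $\|\delta\|_1\le\frac65\|y\|_1$. Therefore

$$\sum_t\delta_t\ge\sum_ty_t-\tfrac16\|\delta\|_1\ge\tfrac45\sum_ty_t-\tfrac1{20}\Pi\ge\tfrac12\Pi .\qquad∎$$

In the probabilistic arguments we let the loop run even when the initial test fails. It remains well defined, because (4) uses $g_i$ only through $\varphi_i$. A pool is then independent of the iterate at the start of its window.

Put $d=(z^*-z^0)/2$. With a level $\ell$ pool $P$ we associate the affine functions

$$c_i(\lambda)=\pi_{\ell i}(d_i)-\langle\lambda,A_id_i\rangle\le\psi_{\ell i}(\lambda),\qquad i=1,\dots,N .$$

Its *half-space sets* are the sets $\{i:c_i(\lambda)>\tau\}$ and $\{i:c_i(\lambda)<\tau\}$, for $\lambda\in\mathbb R^m$ and $\tau\in\mathbb R$. Let $\mathcal E$ be the event that no block lies in more than $\Lambda$ pools and that, for every pool $P$ and each of its half-space sets $Y$,

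$$|Y\cap P|\le2p_\ell|Y|+K,\qquad\text{and}\qquad|Y\cap P|\ge K\ \text{ if }\ p_\ell|Y|\ge2K. \tag{7}$$

**Lemma 3.** *We have $\Pr(\mathcal E)\ge0.99$, and on $\mathcal E$ the initial test is passed.*

*Proof.* The $N$ hyperplanes $c_i(\lambda)=\tau$ cut $\mathbb R^{m+1}$ into at most $(N+1)^{m+1}$ cells. So a pool has at most $2(2N)^{m+1}$ half-space sets, and these sets are independent of the pool.

By Chernoff's bounds, a fixed set violates (7) with probability at most $e^{-K}+e^{-K/4}$. There are fewer than $2N$ pools, and $K/4\ge4(m+1)\ln2N$. Hence (7) fails somewhere with probability at most $4(2N)^{-5}$.

The number $X$ of pools containing a given block is a sum of independent Bernoulli variables with mean $H+1\le\Lambda/6$. Thus $\Pr(X\ge\Lambda)\le4^{-\Lambda}E\,4^X\le2^{-\Lambda}$. The total failure probability is at most $5(2N)^{-5}<0.01$.

Finally, (7) with $Y=\{1,\dots,N\}$ gives $|P|\le3K2^\ell$. ∎

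The next lemma is the core of the analysis. Each pool contains a small fixed subset, unknown to the algorithm, and together these subsets guarantee progress at every price.

**Lemma 4.** *Each pool $P$ has a subset $B(P)$, determined at the start of its window, with $|B(P)|\le52K^2$. On $\mathcal E$, for all $t$ and all $\lambda\in\mathbb R^m$,*

$$\sum_\ell\omega_\ell\operatorname*{top}_{i\in B(P_\ell)}\psi_{\ell i}(\lambda)+\frac{D_t}2\ \ge\ \frac\Delta{8\Lambda^2T}. \tag{8}$$

*Proof.* **Step 1: the subset.** Let $B(P)$ consist of the $i\in P$ for which some $\lambda$ and some $\tau>0$ satisfy

$$|c_i(\lambda)|\ge\tau,\qquad\sum_{j\in P}\min\{c_j(\lambda)^2/\tau^2,1\}\le13K\Lambda. \tag{9}$$

To bound its size, form $P'$ by keeping each member of $P$ independently with probability $1/(26K\Lambda)$. Consider the matrix with $m+1$ columns whose rows are the coefficients of the $c_j$, $j\in P'$. The leverage score of a row is the largest share it can have in the squared norm of a vector in the column space. These scores sum to at most $m+1$.

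Fix $i\in B(P)$ and its pair $(\lambda,\tau)$. By Markov's inequality, with probability at least $1/2$ the terms of (9) with $j\in P'\setminus\{i\}$ sum to less than 1. In that case $\sum_{j\in P'\setminus\{i\}}c_j(\lambda)^2<\tau^2\le c_i(\lambda)^2$. So with probability at least $1/(52K\Lambda)$, row $i$ is present and has score at least $1/2$. Taking expectations,

$$|B(P)|\le104(m+1)K\Lambda=52K^2 .$$

**Step 2: choice of a level.** Fix $t$ and $\lambda$. If $D_{Ht}\ge\Delta/2$, then $D_t/2\ge\Delta/(4\Lambda T)$ and (8) holds. So assume $D_{Ht}<\Delta/2$. Define

$$a_i=-\langle\nabla_if(z^t)+A_i^T\lambda,d_i\rangle-\varphi_i(d_i)-3\bar L\|d_i\|^2,\qquad S=\sum_i\max\{a_i,0\}.$$

Strong convexity with $\kappa=6\bar L$ gives

$$\varphi_i(d_i)+3\bar L\|d_i\|^2\le\tfrac12\big(g_i(z^*_i)-g_i(z_i^0)\big).$$

Since $t_H=0$, convexity of $f$ gives $-\langle\nabla f(z^t),z^*-z^0\rangle\ge f(z^0)-f(z^*)-D_{Ht}$. As $Ad=0$, it follows that $\sum_ia_i\ge(\Delta-D_{Ht})/2>\Delta/4$. Also $\frac\kappa2\|z^*-z^0\|^2\le\Delta$. Consequently

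$$S>\Delta/4,\qquad\sum_i|a_i|\le2S,\qquad6\bar L\|d\|^2\le\Delta/2\le2S. \tag{10}$$

Let $a_{(1)}\ge a_{(2)}\ge\dots$ be the numbers $\max\{a_i,0\}$, padded with zeros. Put $k_\ell=3K/p_\ell$ and $\tau_\ell=Sp_\ell/(K\Lambda)$. Since $k_H=3K$, $k_{\ell-1}=2k_\ell$ and $k_0\ge N$,

$$S\le3\sum_{j\le K}a_{(j)}+\sum_{\ell=1}^Hk_\ell\,a_{(k_\ell)} .$$

One of these $H+1\le\Lambda/6$ terms is at least $6S/\Lambda$. Hence one of the following holds:

- (A) $\sum_{j\le K}a_{(j)}\ge2K\tau_H$, in which case we set $\ell=H$;
- (B) $a_{(k_\ell)}\ge2\tau_\ell$ for some $\ell$.

Fix this $\ell$, write $\tau=\tau_\ell$, and let $c_i=c_i(\lambda)$ refer to $P_\ell$. By (10),

$$\tfrac12\omega_\ell K\tau=\frac S{2\Lambda^2T}\ge\frac\Delta{8\Lambda^2T}. \tag{11}$$

If $D_{\ell t}>K\tau$, then (8) follows from (11). So assume $D_{\ell t}\le K\tau$.

**Step 3: the pool contains enough useful blocks.** Let $e_i=\nabla_if(z^{t_\ell})-\nabla_if(z^t)$. Lemma 1(b) gives $\operatorname{top}_i\|e_i\|^2\le2\bar LK\tau$. In particular, fewer than $K$ blocks have $\|e_i\|^2>2\bar L\tau$; call them *exceptional*. Moreover,

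$$c_i=a_i+\bar L\|d_i\|^2-\langle e_i,d_i\rangle\ \ge\ a_i-\frac{\|e_i\|^2}{4\bar L}. \tag{12}$$

Let $Y=\{i:c_i>\tau\}$.

In case (B), every nonexceptional block with $a_i\ge2\tau$ lies in $Y$. Thus $|Y|\ge k_\ell-K\ge2K/p_\ell$, and (7) gives $|Y\cap P_\ell|\ge K$.

In case (A), the pool contains all blocks. Consider the at most $K$ blocks with the largest positive $a_i$. By (12), their $c_i$ sum to at least $3K\tau/2$, and those outside $Y$ contribute at most $K\tau$.

In both cases

$$\operatorname*{top}_{i\in Y\cap P_\ell}c_i\ge K\tau/2. \tag{13}$$

**Step 4: these blocks lie in $B(P_\ell)$.** For a nonexceptional block, (12) gives

$$|c_i|\le|a_i|+\bar L\|d_i\|^2+\sqrt{2\bar L\tau}\,\|d_i\| .$$

We use the inequality $\min\{(\alpha+\beta)^2,1\}\le2\alpha+2\beta^2$ for $\alpha,\beta\ge0$. Together with (10) it yields

$$\sum_{i=1}^N\min\{c_i^2/\tau^2,1\}\le K+\frac{2\sum_i|a_i|+6\bar L\|d\|^2}\tau\le K+\frac{6K\Lambda}{p_\ell}.$$

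Each set $\{i:|c_i|>\tau\sqrt\zeta\}$ is a disjoint union of two half-space sets. Apply the first inequality in (7) to both and integrate over $\zeta\in(0,1)$. This gives

$$\sum_{i\in P_\ell}\min\{c_i^2/\tau^2,1\}\le2p_\ell\Big(K+\frac{6K\Lambda}{p_\ell}\Big)+2K\le13K\Lambda .$$

So every $i\in Y\cap P_\ell$ satisfies (9) and belongs to $B(P_\ell)$. Since $\psi_{\ell i}(\lambda)\ge c_i$, (11) and (13) prove (8). ∎

Call iteration $t$ *bad* if some $B(P_\ell)$ contains a violator. This is possible only at levels with $2^\ell>\nu$.

**Lemma 5.** *The expected number of bad iterations is at most $T/4$.*

*Proof.* Fix a level with $2^\ell>\nu$ and a nonempty pool $P$ of that level. Write $q(\cdot)$ for the total weight of a subset of $P$, and $\mathcal V$ for the set of violators. We claim that at each iteration, conditionally on the past,

$$E\big[q(\mathcal V)/q(P)\big]\le1/\nu. \tag{14}$$

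Condition also on the working sets of the other levels, and make $w+1$ draws from $P$. By symmetry, the left side of (14) equals $1/(w+1)$ times the expected number of draws that are violators for the sample formed by the other $w$ draws. We bound this number for any fixed $w+1$ draws.

Let $J$, $V$ and $\lambda$ be the dual function, value and price obtained when all $w+1$ draws are used. The function $J$ is the maximum of finitely many convex functions

$$J_{\mathcal S}=\sum_j\omega_j\sum_{i\in S_j}\psi_{ji},$$

indexed by tuples $\mathcal S=(S_0,\dots,S_H)$ with $S_j\subseteq W_j$ and $|S_j|\le K$. We apply Helly's theorem in $\mathbb R^m$ twice.

- For each $v<V$, some $m+1$ of the sets $\{J_{\mathcal S}\le v\}$ have no common point. There are finitely many subfamilies, so some $m+1$ tuples already give the infimum $V$.
- The sets $\{J_{\mathcal S}\le V+\eta'\}$ and the open ball of radius $\|\lambda\|$ about the origin have no common point. So some $m$ tuples already exclude that ball.

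These $2m+1$ tuples involve at most $(2m+1)K$ blocks of level $\ell$. Deleting any other block changes neither $V$ nor $\lambda$. Such a block can be a violator after its own deletion only if it is among the $K$ largest at $\lambda$. A block drawn twice is never a violator. Hence the count is at most $2(m+1)K=w/\nu$, which proves (14).

Let $Z$ be the number of iterations in the window of $P$ at which $P$ is scanned and $B(P)$ contains a violator. Each of them doubles a weight in $B(P)$. So at the end of the window

$$Z\le|B(P)|\log_2q(P).$$

A scan multiplies $q(P)$ by $1+q(\mathcal V)/q(P)$, and the expected number of scans is $\nu$. By (14),

$$E\log_2q(P)\le\log_2N+1/\ln2\le\Lambda/4 ,$$

and therefore $EZ\le13K^2\Lambda$.

The decision to scan is independent of the violators. Thus the expected number of iterations made bad by $P$ is $2^\ell EZ/\nu\le13\cdot2^\ell/(9\Lambda)$. Summing over the $T/2^\ell$ windows and the at most $\Lambda/6$ levels gives $13T/54\le T/4$. ∎

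**Theorem 1.** *The output $z^+$ of Algorithm 1 is feasible and satisfies*

$$E[G(z^+)-G(z^*)]-\eta\le\Big(1-\frac1{32\Lambda^2}\Big)(\Delta-\eta).$$

*Proof.* If $t$ is not bad, then for every $\ell$

$$\operatorname*{top}_{i\in W_\ell}\psi_{\ell i}(\lambda^t)\ge\operatorname*{top}_{i\in B(P_\ell)}\psi_{\ell i}(\lambda^t).$$

On $\mathcal E$, Lemma 4 and $J(\lambda^t)\le V_t+\eta'$ then give $V_t+D_t/2\ge(\Delta-\eta)/(8\Lambda^2T)$.

By Lemmas 3 and 5, the number of iterations that are not bad, counted only on $\mathcal E$, has expectation at least $0.99T-T/4\ge T/2$. By Lemma 2, the epoch never increases $G$, and the expected decrease is at least $\max\{\Delta-\eta,0\}/(32\Lambda^2)$. ∎

We can now prove the main result.

**Theorem 2.** *Let Assumption 1 hold, and let $R>0$ and $\Delta_0$ satisfy $R\ge\|x^0-x^*\|$ and $\Delta_0\ge F(x^0)-F^*$. Run Algorithm 2 with*

$$\eta=\frac{\kappa R^2}{2M^2(M+1)^2},\qquad I=\Big\lceil32\Lambda^2\ln\frac{\Delta_0+10\kappa R^2}\eta\Big\rceil .$$

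*Then block gradients are evaluated only at feasible points, $x^M$ is feasible, and*

$$E\,F(x^M)-F^*\le\frac{96\,\Lambda LR^2}{(M+1)^2}.$$

*In particular, for $0<\epsilon\le LR^2$, expected error $\epsilon$ is reached with*

$$\mathcal O\Big(N\sqrt{\frac{LR^2}\epsilon}\ \log^{7/2}N\ \log\frac{N(LR^2+\Delta_0)}\epsilon\Big)$$

*block gradient evaluations.*

*Proof.* Feasibility follows from Lemma 2. Let $G_k=F+\frac\kappa2\|\cdot-y^k\|^2$, let $\hat x^k$ minimize $G_k$ over the feasible set, and put $\epsilon_k=G_k(x^k)-G_k(\hat x^k)$. Set $\alpha=1/(2M)$.

For feasible $x$, strong convexity gives $G_k(x)\ge G_k(\hat x^k)+\frac\kappa2\|x-\hat x^k\|^2$. In particular $\frac\kappa2\|x^k-\hat x^k\|^2\le\epsilon_k$. Combining these with

$$\|x-\hat x^k\|^2\ge(1-\alpha)\|x-x^k\|^2-(1/\alpha-1)\|x^k-\hat x^k\|^2,$$

we get

$$F(x^k)+(1-\alpha)\tfrac\kappa2\|x-x^k\|^2\le F(x)+\tfrac\kappa2\|x-y^k\|^2+\epsilon_k/\alpha .$$

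Take $x=(1-\gamma_k)x^{k-1}+\gamma_kx^*$, so that $x-x^k=\gamma_k(x^*-v^k)$ and $x-y^k=\gamma_k(x^*-v^{k-1})$. Define $\Phi_0=\kappa R^2/2$ and

$$\Phi_k=E\Big[\frac{F(x^k)-F^*}{\gamma_k^2}+\frac\kappa2\|v^k-x^*\|^2\Big].$$

Since $\gamma_1=1$ and $(1-\gamma_k)/\gamma_k^2\le1/\gamma_{k-1}^2$ for $k\ge2$, convexity of $F$ gives

$$(1-\alpha)\Phi_k\le\Phi_{k-1}+\frac{E\epsilon_k}{\alpha\gamma_k^2}. \tag{15}$$

We prove by induction that $E\epsilon_k\le2\eta$ and $\Phi_k\le2\kappa R^2$. The initial gap of the $k$th inner problem is at most

$$F(x^{k-1})-F^*+\tfrac\kappa2\|x^{k-1}-v^{k-1}\|^2 .$$

For $k=1$ this is at most $\Delta_0$. For $k\ge2$, the point $x^{k-1}$ is a fixed convex combination of $v^1,\dots,v^{k-1}$. The induction hypothesis then bounds the expected gap by $2\kappa R^2+8\kappa R^2$. Theorem 1 and the choice of $I$ give $E\epsilon_k\le2\eta$.

The last term of (15) is therefore at most $\kappa R^2/(2M)$. Since $(1-\alpha)^{-M}\le2$, iterating (15) yields $\Phi_k\le2\kappa R^2$.

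Finally, $E\,F(x^M)-F^*\le\gamma_M^2\Phi_M\le8\kappa R^2/(M+1)^2$, with $\kappa=12\Lambda L$. The number of block gradients is at most $MIN\Lambda$. ∎

After the change of variables $x_i\mapsto\sqrt{L_i}\,x_i$, inequality (2) gives $L\le m+1$. We thus obtain a bound under the usual blockwise smoothness assumption alone.

**Corollary 1.** *Let each $\nabla_if$ be $L_i$-Lipschitz in $x_i$, with $L_i>0$, and let $R_1^2\ge\sum_iL_i\|x_i^0-x_i^*\|^2$. Then, for $\epsilon\le R_1^2$, expected error $\epsilon$ is reached with $\tilde{\mathcal O}(N\sqrt{mR_1^2/\epsilon})$ block gradients.*

### 3.2 Convergence for strongly convex functions

**Theorem 3.** *Suppose in addition that $F(x)-F^*\ge\frac\sigma2\|x-x^*\|^2$ for all feasible $x$, where $0<\sigma\le L$. Restart Algorithm 2 repeatedly with $M=\lceil\sqrt{32\kappa/\sigma}\rceil$. In run $j=0,1,\dots$, use $2^{-j}\Delta_0$ as the bound on the gap and $R^2=2^{1-j}\Delta_0/\sigma$. Then the expected gap after $j$ runs is at most $2^{-j}\Delta_0$, and each run uses $\tilde{\mathcal O}(N\sqrt{L/\sigma})$ block gradients.*

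*Proof.* The proof of Theorem 2 needs the bounds $R^2$ and $\Delta_0$ only in expectation. If the expected gap is at most $2^{-j}\Delta_0$, then the expected squared distance to $x^*$ is at most $R^2$. The next expected gap is at most $8\kappa R^2/(M+1)^2\le2^{-j-1}\Delta_0$. In every run $I=\mathcal O(\Lambda^2\log(NL/\sigma))$. ∎

### 3.3 Convergence in probability

**Corollary 2.** *Let $0<\rho<1$. A feasible point with $F(x)-F^*\le\epsilon$ is obtained with probability at least $1-\rho$ after*

- *$\tilde{\mathcal O}\big(N\sqrt{L/\sigma}\,\log(2+\frac{\Delta_0}{\epsilon\rho})\big)$ block gradients in the setting of Theorem 3;*
- *$\tilde{\mathcal O}\big(N\sqrt{LR^2/\epsilon}\,\log(2+\frac{\Delta_0}{\epsilon\rho})\big)$ block gradients in the setting of Theorem 2.*

*Proof.* The first claim follows from Theorem 3 and Markov's inequality. For the second, add the separable term $\frac\epsilon{2R^2}\|x-x^0\|^2$, which raises the optimal value by at most $\epsilon/2$. Then apply the first claim with $\sigma=\epsilon/R^2$ and accuracy $\epsilon/2$. ∎

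## 4 Generalization

The bounds do not depend on the constraint data, and the $h_i$ need not be separable within a block. This allows us to treat

$$\min_x\ f(x)+\sum_ih_i(x_i)+\chi(Ax)\qquad\text{s.t.}\quad\sum_ia_i(x_i)\le b. \tag{16}$$

Here $A$ has $m_1$ rows, $\chi$ is proper, closed and convex, and each $a_i$ maps into $\mathbb R^{m_2}$ with convex components. Norm balls, entropy constraints and budget constraints are included.

**Theorem 4.** *Let Assumption 1 hold for (16), with $m=m_1+m_2$. Then the bounds of Theorems 2 and Corollary 2 for the convex case hold for (16).*

*Proof.* Fix $\vartheta>0$. Add a block $y_0$ with the function $\chi(y_0/\vartheta)$ and the constraint $y_0=\vartheta Ax$. Append to block $i$ a vector $y_i$, add the indicator of $\{y_i\ge\vartheta a_i(x_i)\}$ to $h_i$, and impose $\sum_{i\ge1}y_i=\vartheta b$.

This is an instance of (1) with $N+1$ blocks and $m$ constraints. It has the same feasible $x$, the same objective values and the same $L$. The lifts of $x^0$ and $x^*$ can be chosen with $y$-parts proportional to $\vartheta$. Their distance is therefore at most $2R$ for small $\vartheta$. ∎

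## 5 Complexity analysis

**Arithmetic cost.** An epoch solves $T\le N$ subproblems, each on $\mathrm{poly}(m,\log N)$ blocks. Each pool is scanned at most $\nu$ times in expectation. The scans therefore cost at most $\nu N\Lambda$ single-block proximal steps in expectation.

The pull in (5) moves many blocks, but it need not be formed explicitly. Split $\{0,\dots,t-1\}$ into at most $H+1$ maximal completed windows, and store one combination of the steps $s^j$ for each. Then $z^t$ and all $z^{t_\ell}$ equal $z^0$ plus linear combinations of the stored vectors, so the pull changes only scalar coefficients.

When two windows merge, replace their vectors by the combination that occurs in $z^{t+1}$. This suffices because no reference point used later lies strictly inside the merged window. Each step takes part in at most $H$ merges.

Consider the model problem of [18], namely $f(x)=\frac12\|Zx\|^2+\langle c,x\rangle$ with scalar blocks and at most $p$ nonzeros in each column of $Z$. Assume that the proximal maps of the $h_i$ have closed form. Storing also the products of $Z$ with the vectors above, the whole run takes

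$$\mathrm{poly}(m)\cdot\tilde{\mathcal O}\big(pN\sqrt{LR^2/\epsilon}\big)$$

operations in expectation, in addition to $\tilde{\mathcal O}(N\sqrt{LR^2/\epsilon})$ small subproblems.

**Optimality.** The gradient bound cannot be improved by more than logarithmic factors, even for $A=0$. The argument is the standard one for lower bounds [11, 25], and we include it for completeness.

**Proposition 1.** *For all $N$, $m$, $k\ge1$ and $L,R>0$, there is a family of instances of (1), with $A=0$, $b=0$ and blocks of large dimension, that satisfy Assumption 1 and $\|x^0-x^*\|\le R$ and have the following property. Every randomized method that evaluates at most $Nk/2$ block gradients, at points where $F$ is finite, has expected error at least $LR^2/(64k^2)$ on some instance.*

*Proof.* Let each block be a $k\times n_0$ array with $n_0=32Nk^2$. Let $h_i$ be the indicator of the nonnegative arrays with row sums at most 1, and let $x^0=0$. Put $\delta=1/(4k)$ and

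$$\mu(v)=\max\Big\{\langle\theta,v\rangle-\tfrac\delta4\|\theta\|^2:\ \theta\in\mathbb R^k_+,\ \textstyle\sum_j\theta_j=1\Big\}.$$

This function is convex and nondecreasing, and $\max_jv_j-\delta/4\le\mu(v)\le\max_jv_j$. Its gradient is the projection of $2v/\delta$ onto the simplex. Hence the gradient is $8k$-Lipschitz, and it is unchanged if entries with $v_j\le\max_lv_l-\delta/2$ are omitted.

Draw independent uniform indices $r_{ij}\in\{1,\dots,n_0\}$ and set

$$f(x)=\sum_i\mu(v^i),\qquad v^i_j=-(x_i)_{j,r_{ij}}-j\delta .$$

We may take $L=8k$. The point with ones in the hidden positions is a minimizer, so $R^2=Nk$.

Fix the random seed of the method. Run it against the oracle that answers the $j$th query to block $i$, for $j\le k$, using only $v^i_1,\dots,v^i_j$, and that answers later queries correctly. The $j$th query point does not depend on $r_{ij}$. So its entry $(j,r_{ij})$ in block $i$ exceeds $\delta/2$ with probability at most $8k/n_0$. The same holds for entry $(k,r_{ik})$ of the output, for each block that received fewer than $k$ queries.

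With probability at least $1/2$, none of these at most $2Nk$ events occurs. In that case every omitted entry is at least $\delta/2$ below the maximum, so all answers were correct. At least $N/2$ blocks received fewer than $k$ queries. In each of them $\mu(v^i)\ge-(k+1)\delta\ge-1/2$ at the output, while the minimum is at most $-1$.

The expected error is thus at least $N/8=LR^2/(64k^2)$. Rescaling gives arbitrary $L$ and $R$. ∎

**Table 1.** Block gradient evaluations of feasible methods for (1), without logarithmic factors. Here $L_{\max}=\max_iL_i$. In the first two rows $R$ is the radius of the initial level set.

| Method | Evaluations |
|---|---|
| Uniform tuples [18] | $mN^{m+1}L_{\max}R^2/\epsilon$ |
| Greedy rule [24], scalar blocks, $m=1$ | $N^2LR^2/\epsilon$ |
| Accelerated full gradient; [12] | $N\sqrt{L_fR^2/\epsilon}$ |
| **Algorithm 2** | $N\sqrt{LR^2/\epsilon}$, with $L\le\min\{(m+1)L_{\max},L_f\}$ |
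| Lower bound, already for $A=0$ | $N\sqrt{LR^2/\epsilon}$ |

The optimality statement refers to the constant $L$ of Assumption 1. We do not know whether the factor $\sqrt m$ in Corollary 1, which uses only single-block constants, is necessary. The numerical constants and the polynomial in $m$ that bounds the working sets are large and have not been optimized, and we report no numerical experiments.
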